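\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Stab}{\mathrm{Stab}}

\title{Fibrewise Anosov flows without arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every cubulated hyperbolic group has a linear action on a torus that produces a fibrewise Anosov flow over each Anosov flow which is quasi-geodesic in the group. This removes the arithmetic hypothesis from a theorem of Zhang. In particular, all the Fenley--Mann--Potrie Anosov flows in dimension 4, and the geodesic flows of all closed hyperbolic 3-manifolds, are bases of fibrewise Anosov flows.
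\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi^t$ be a $C^1$ flow without fixed points on a closed manifold $B$. It is Anosov if the flow direction has an invariant complement $E^s\oplus E^u$ in $TB$ such that, for some $C,\lambda>0$ and all $t\geq0$,
$$\|D\varphi^t|_{E^s}\|\leq Ce^{-\lambda t}\qquad\text{and}\qquad\|D\varphi^{-t}|_{E^u}\|\leq Ce^{-\lambda t}.$$

Above dimension three, few ways of building such flows are known. One of them is to extend a given Anosov flow to a torus bundle so that the fibres are hyperbolic too. Tomter \cite{tomter} did this over geodesic flows of certain arithmetic surfaces. Barthelm\'e--Bonatti--Gogolev--Rodriguez Hertz \cite{BBGRH} studied these \emph{fibrewise Anosov flows} in general (see Definition \ref{def: fibrewise}). Following \cite{tomter,zhang}, we look for them in the following form.

\begin{construction}\label{construction}
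Take an Anosov flow $\varphi^t$ on a closed connected manifold $B$, a homomorphism $h:\pi_1B\to\Gamma$ and a representation $\rho:\Gamma\to\GL(d,\Z)$ with $d\geq1$. Put $N=\pi_1B\backslash(\widetilde B\times\T^d)$, where $\pi_1B$ acts on the torus through $\rho\circ h$. The flow $(x,y)\mapsto(\tilde\varphi^t(x),y)$ descends to a flow $\Phi^t$ on $N$.
\end{construction}

The difficulty is to find $\rho$. Zhang \cite[Theorem 1.2]{zhang} found it when $\Gamma=\pi_1M$ for a closed hyperbolic 3-manifold $M$, under three hypotheses:
\begin{enumerate}
\item $\Gamma$ is arithmetic, derived from a quaternion division algebra over an imaginary quadratic field;
\item $B$ is a flat bundle over $M$;
\item the orbits project to uniform quasi-geodesics in $\widetilde M$.
\end{enumerate}
The quaternion algebra supplies the lattice $\Z^d$. That method stops at (1) even among arithmetic groups, since a ramified real place gives eigenvalues of modulus one \cite[Section 3.2]{zhang}.

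We show that (1) and (2) can be dropped and that (3) is necessary. The group need not come from dimension three either. Call a group \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex.

\begin{theorem}\label{theorem: main}
Let $\Gamma$ be a cubulated Gromov hyperbolic group. There are $m\geq1$ and a representation $\rho:\Gamma\to\Sp(2m,\Z)$ with the following property. For every Anosov flow $\varphi^t$ on a closed connected manifold $B$ and every homomorphism $h:\pi_1B\to\Gamma$, these are equivalent:
\begin{enumerate}
\item[(a)] $\varphi^t$ is uniformly quasi-geodesic with respect to $h$;
\item[(b)] Construction \ref{construction} applied to $\rho$ gives a fibrewise Anosov flow, with $m$ stable and $m$ unstable directions in the fibres;
\item[(c)] Construction \ref{construction} applied to some representation of $\Gamma$ gives a fibrewise Anosov flow.
\end{enumerate}
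\end{theorem}

Condition (a) is made precise in Definition \ref{def: qg}. One representation serves all flows, and no finite cover of $B$ is taken.

Every closed hyperbolic 3-manifold group is cubulated, by Bergeron--Wise \cite{BW} and Kahn--Markovic \cite{KM}. So the theorem applies to all the Anosov flows that Fenley--Mann--Potrie \cite{FMP} built on circle bundles over such manifolds.

\begin{corollary}\label{coro: FMP}
Zhang's theorem holds for every closed hyperbolic 3-manifold $M$. In particular, there is $m=m(M)$ such that, for every $n\geq1$, each Fenley--Mann--Potrie Anosov flow over $M$ is the base of a non-algebraic Anosov flow with unstable dimension $1+mn$ and stable dimension $2+mn$.
\end{corollary}

We also get analogues of Tomter's examples in every dimension, including over manifolds that are not locally symmetric.

\begin{corollary}\label{coro: geodesic}
Let $M$ be a closed negatively curved manifold with cubulated fundamental group. Then its geodesic flow is the base of a fibrewise Anosov flow. This covers all closed hyperbolic 3-manifolds, the closed arithmetic hyperbolic manifolds of simplest type over any totally real field, and the Gromov--Thurston manifolds.
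\end{corollary}

The theorem is false for general hyperbolic groups; see Remark \ref{remark: quaternionic}. The implication (c)$\Rightarrow$(a) is elementary and is in the spirit of an obstruction of Paulet--Zhang \cite{PZ}. The substance of the theorem is the existence of $\rho$. Douba--Fl\'echelles--Weisman--Zhu \cite{DFWZ} proved that cubulated hyperbolic groups have $1$-Anosov representations, which can be taken integral. That is a gap between the first two singular values, and it does not exclude eigenvalues on the unit circle. Here every direction has to be hyperbolic.

We obtain $\rho$ by bending the trivial representation along all the walls of a cube complex. The main problem is that the bending operators of crossing walls must commute, so one of them can undo the expansion made by the other. We solve it by letting each wall act only on a subspace, chosen so that a wall can switch off the walls that cross it.

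Several ingredients are borrowed. Bending along hypersurfaces is as in Johnson--Millson \cite{JM}, and colouring walls is as in Agol \cite{agol}. The anticommuting matrices are those of Jordan and Wigner. Restriction of scalars is used as in \cite{tomter,zhang}. Deducing hyperbolicity from the absence of bounded orbits goes back to Sacker--Sell \cite{SS} and Selgrade \cite{selgrade}.

Section \ref{section: preliminaries} collects background. We build $\rho$ in Section \ref{section: representation}. Section \ref{section: flows} contains the proofs of the theorem and its corollaries, and ends with what remains open.

\section{Preliminaries}\label{section: preliminaries}

\subsection{Flows and quasi-geodesics}

\begin{definition}\label{def: fibrewise}
Let $N\to B$ be a torus bundle and $\Phi^t$ a $C^1$ flow on $N$ covering an Anosov flow on $B$. Then $\Phi^t$ is \emph{fibrewise Anosov} if the bundle tangent to the fibres has a continuous invariant splitting $V^s\oplus V^u$, with $V^s$ contracted at a uniform exponential rate in forward time and $V^u$ in backward time.
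\end{definition}

Such a flow is Anosov on $N$ \cite[Proposition 2.4]{BBGRH}.

Let $\Gamma$ be a finitely generated group with a word metric $d_\Gamma$, and let $h:\pi_1B\to\Gamma$ be a homomorphism. Choose a relatively compact set $D\subset\widetilde B$ meeting each $\pi_1B$-orbit once. Define $\kappa:\widetilde B\to\Gamma$ by $\kappa(x)=h(g)$ for $x\in gD$.

\begin{definition}\label{def: qg}
A flow $\varphi^t$ on $B$ is \emph{uniformly quasi-geodesic with respect to $h$} if there is $k\geq1$ such that
$$d_\Gamma\big(\kappa(x),\kappa(\tilde\varphi^t(x))\big)\geq t/k-k\qquad\text{for all }x\in\widetilde B,\ t\geq0.$$
\end{definition}

A linear upper bound is automatic, and the choices of $D$ and $d_\Gamma$ do not matter. If $B$ is a flat bundle over $M$ and $h$ is induced by the projection, this is Zhang's hypothesis (3), by the Milnor--\v Svarc lemma.

\subsection{Cube complexes and separability}

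From now on $\Gamma$ is a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex $X$. We use the path metric $d$ on the 1-skeleton, and fix an integer $\delta\geq1$ such that its geodesic triangles are $\delta$-slim.

We call hyperplanes \emph{walls}. The \emph{carrier} $N(H)$ of a wall $H$ is the set of endpoints of the edges dual to $H$. Distances to and between walls mean distances to and between their carriers. Two distinct walls \emph{cross} if they intersect, and then their carriers meet.

We use the following standard facts.
\begin{itemize}
\item An edge path is geodesic exactly when it traverses each wall at most once.
\item Any three vertices have a median, which lies on a geodesic between any two of them.
\item Carriers are convex, and $d(x,H)$ is the number of walls separating the vertex $x$ from $N(H)$.
\item A wall separating two vertices of $N(H)$ equals or crosses $H$.
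\item Two consecutive edges dual to crossing walls span a square.
\end{itemize}

\begin{theorem}[Agol {\cite[Corollary 1.2 in the arXiv version]{agol}}, Minasyan {\cite[Theorem 1.1]{minasyan}}]\label{theorem: separability}
Every quasiconvex subgroup of $\Gamma$ is closed in the profinite topology. So is every double coset $A\gamma A'$ with $A,A'$ quasiconvex.
\end{theorem}

Agol proves the first statement using work of Haglund and Wise; it is clear if $\Gamma$ is elementary. Minasyan deduces the second from the first in any hyperbolic group. We only need the following consequence.

\begin{lemma}\label{lemma: separation}
Let $G<\Gamma$ have finite index and let $\mathcal U$ be a $G$-set. Suppose that a nonempty quasiconvex set of vertices $|U|$ is attached equivariantly to each $U\in\mathcal U$, and that each vertex lies in $|U|$ for only finitely many $U$. Let $\sim$ be a $G$-invariant relation on $\mathcal U$ such that $U\sim U'$ implies $|U|\cap|U'|\neq\emptyset$. Then for every $r\geq0$ there is a finite index subgroup $G'<G$ such that
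$$d(|U|,|U'|)\leq r\ \text{ and }\ U\sim\gamma U'\text{ for some }\gamma\in G'\quad\Longrightarrow\quad U\sim U'.$$
\end{lemma}

\begin{proof}
The pairs $(x,U)$ with $x\in|U|$ form finitely many $G$-orbits. So $\Stab_G(U)$ acts cocompactly on $|U|$ and is quasiconvex. Moreover, the pairs $(U,U')$ at distance at most $r$ form finitely many orbits.

Take such a pair with $U\not\sim U'$. The members of $\mathcal U$ meeting $|U|$ form finitely many $\Stab_G(U)$-orbits. Hence $\{\gamma\in G:U\sim\gamma U'\}$ is a finite union of double cosets of the two stabilizers. This set is closed by Theorem \ref{theorem: separability}, and it does not contain $1$. Choose a normal subgroup $G'$ of finite index that avoids it, for one pair in each orbit. Normality takes care of the other pairs.
\end{proof}

\section{Cubulated groups acting on tori}\label{section: representation}

The whole of this section goes into proving the next statement.

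\begin{claim}\label{claim}
There is a representation $\rho:\Gamma\to\Sp(2m,\Z)$, the sum of an integral representation and its dual, with the following property.
\begin{enumerate}
\item[$(*)$] For every quasi-geodesic $(\gamma_n)_{n\in\Z}$ in the group and every vector $v\neq0$, the sequence $\rho(\gamma_n)^{-1}v$ is unbounded.
\end{enumerate}
\end{claim}

Here $v$ ranges over $\R^{2m}$. We may assume that $\Gamma$ is infinite.

\subsection{Colours, shades and clusters}

Put $K=3\delta+1$, and let $b$ be the largest number of walls within distance $K$ of a vertex. Put
$$\ell=\max\{2b,K\},\qquad R=2(\ell+K)+24b^2.$$
Apply Lemma \ref{lemma: separation} to the set of half-spaces, each with the carrier of its wall, and to the relation of equality. We get a finite index subgroup $\Gamma_1$ such that distinct walls in one orbit are more than $R$ apart, and no element exchanges the sides of a wall. Coorient the walls $\Gamma_1$-invariantly. The \emph{colour} of a wall is its $\Gamma_1$-orbit. Let $\nu$ be the number of colours. Crossing walls have different colours.

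In the same way, choose $\Gamma_2<\Gamma_1$ of finite index such that distinct walls in one $\Gamma_2$-orbit are more than $8\nu b$ apart. Number these orbits $1,2,\dots$, and call the number $s(H)$ of the orbit of $H$ its \emph{shade}.

For colours $c\neq c'$, consider the graph whose vertices are the walls of colour $c$ or $c'$, with an edge between each crossing pair. Its connected components are the \emph{$\{c,c'\}$-clusters}. For a cluster $U$, let $|U|$ be the union of the carriers of its walls. Distances between clusters refer to these sets.

\begin{lemma}\label{lemma: clusters}
Every vertex of a geodesic with endpoints in $|U|$ is within $K$ of $|U|$.
\end{lemma}

\begin{proof}
Join the endpoints by a concatenation $\pi_1\cdots\pi_r$ of edge paths, where $\pi_i$ runs in $N(W_i)$, $W_i\in U$, and $W_i$ crosses $W_{i+1}$. Minimize first the length and then $r$.

Each $\pi_i$ is geodesic. So is each $\pi_i\pi_{i+1}$, because the median of its endpoints and its junction point lies in both carriers and could serve as a new junction point. For $1<i<r$, the walls $W_{i-1}$ and $W_{i+1}$ have the same colour. They are distinct, since otherwise $\pi_{i-1}\pi_i\pi_{i+1}$ could be replaced by a geodesic in one carrier. Hence $\pi_i$ is longer than $R$.

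The concatenation is therefore an $R$-local geodesic. As $R>8\delta$, any geodesic with the same endpoints lies in its $3\delta$-neighbourhood \cite[Theorem III.H.1.13]{BH}.
\end{proof}

A \emph{line} is a geodesic edge path $(x_n)_{n\in\Z}$. Fix one, and let $H_n$ be the wall between $x_n$ and $x_{n+1}$.

A wall separating $x_j$ from $N(H_n)$ is traversed between $x_n$ and $x_j$. So $d(x_j,H_n)$ does not decrease as $j$ moves away from $n$, and
$$J_n=\{j:d(x_j,H_n)\leq K\}$$
is an interval containing $n$. Call $n$ \emph{short} if $n-\ell,n+\ell\notin J_n$. Each $j$ lies in at most $b$ of the intervals $J_n$. Counting points of $[-\ell,T+\ell)$ shows that at most $b(T+2\ell)/\ell$ indices in $[0,T)$ are not short. So the short indices have lower density at least $1/2$ in the positive integers.

If $H_k$ crosses $H_n$, consider the triangle formed by $x_k$, $x_n$ and a vertex of $N(H_k)\cap N(H_n)$. It is slim, so $J_k\cap J_n\neq\emptyset$. Therefore
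\begin{equation}\label{eq: near}
n\text{ short and }H_k\text{ crosses }H_n\quad\Longrightarrow\quad d(x_n,H_k)\leq\ell+K.
\end{equation}

Call a wall $W$ \emph{asymptotic} if $d(x_j,W)$ stays bounded as $j\to+\infty$. Since quadrilaterals are $2\delta$-slim, we then have $d(x_j,W)\leq K$ for large $j$. So there are at most $b$ asymptotic walls. Let $\mathcal F$ be the set of their colours.

Fix $n_*\geq0$ such that, for $j\geq n_*$, the vertex $x_j$ is within $K$ of every asymptotic wall and $H_j$ is not asymptotic. Call $n$ \emph{good} if $n\geq n_*+\ell$, $n$ is short, and the colour of $H_n$ is not in $\mathcal F$.

\begin{lemma}\label{lemma: indices}
For every line and every $m_0\geq1$ there are a colour $c\notin\mathcal F$, distinct shades $s_0,\dots,s_b$, and sets $I_0,\dots,I_b$ of $m_0$ good indices each, such that:
\begin{enumerate}
\item for $n\in I_i$, the wall $H_n$ has colour $c$ and shade $s_i$;
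\item for $c'\notin\mathcal F\cup\{c\}$, the walls $H_n$ with $n\in I_i$ lie in distinct $\{c,c'\}$-clusters;
\item for $c'\in\mathcal F$, the walls $H_n$ with $n\in\bigcup_iI_i$ all lie in one $\{c,c'\}$-cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_j$ be the set of colours of the walls within $K$ of $x_j$, so $|C_j|\leq b$. If $c\in C_j$ for all large $j$, then the corresponding wall does not change with $j$, since $R>2K+1$. In that case $c\in\mathcal F$.

Form a graph on the colours outside $\mathcal F$ by joining $c$ and $c'$ when $C_j$ meets $\{c,c'\}$ for all large $j$. For each $c\notin\mathcal F$ there are arbitrarily large $j$ with $c\notin C_j$. For these $j$, all neighbours of $c$ lie in $C_j$, so $c$ has degree at most $b$. For large $j$ the set $C_j$ meets every edge, so there are at most $b^2$ edges.

Discard the colours in $\mathcal F$ and the endpoints of edges, at most $3b^2$ colours in all. Each colour occurs along the line with upper density at most $1/R$. So the discarded colours account for upper density at most $1/8$, and the good indices with a remaining colour have lower density at least $3/8$.

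Each shade occurs with upper density at most $1/(8\nu b)$. So some remaining colour $c$ has $b+1$ shades, each occurring at infinitely many good indices.

Let $c'\notin\mathcal F\cup\{c\}$. If a $\{c,c'\}$-cluster contained $H_n$ for infinitely many $n\geq0$, then $c$ and $c'$ would be joined, by Lemma \ref{lemma: clusters}. So we can choose the indices one at a time to satisfy (1) and (2).

For (3), let $W$ be asymptotic and $n$ good. The vertices $x_{n\pm\ell}$ lie on opposite sides of $H_n$, more than $K$ from it, and within $K$ of $W$. So $H_n$ separates two vertices of $N(W)$, and thus crosses $W$.
\end{proof}

\subsection{Operators attached to walls}

For each ordered pair $(c,c')$ of distinct colours, choose a prime $p_{cc'}$ larger than the number of shades. Take all these primes distinct, and let $p$ be their product. Write $\zeta_{cc'}=e^{2\pi i/p_{cc'}}$ and $\zeta=e^{2\pi i/p}$.

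A \emph{state} of a wall $H$ of colour $c$ is a pair $a=(H,y)$, where $y$ consists of residues
$$y_{cc'}\in\Z/p_{cc'},\quad y_{c'c}\in\Z/p_{c'c}\qquad(c'\neq c),$$
subject to $y_{cc'}\neq s(H)$ for all $c'$. This state \emph{blocks} a wall $H'$ of colour $c'\neq c$ if $y_{c'c}=s(H')$. Two states are \emph{coupled} if their walls cross and neither state blocks the wall of the other. The group $\Gamma_2$ acts on states by $\gamma(H,y)=(\gamma H,y)$.

\begin{definition}\label{def: system}
Let $1\leq L\leq\infty$. A \emph{system of depth $L$} consists of a complex Hilbert space $\mathcal H$, a unitary operator $Z^{cc'}_U$ for each ordered pair $(c,c')$ and each $\{c,c'\}$-cluster $U$, and a self-adjoint unitary operator $E_a$ for each state $a$, such that:
\begin{enumerate}
\item $(Z^{cc'}_U)^{p_{cc'}}=1$, operators $Z$ with different ordered pairs commute, and every $Z$ commutes with every $E$;
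\item if $U\neq U'$ are at distance at most $L$, then $Z^{cc'}_UZ^{cc'}_{U'}=\omega Z^{cc'}_{U'}Z^{cc'}_U$ for some $p_{cc'}$-th root of unity $\omega\neq1$;
\item $E_a$ and $E_{a'}$ commute if $a,a'$ are coupled;
\item $E_a$ and $E_{a'}$ anticommute if $a\neq a'$ are not coupled and their walls are at distance at most $L$.
\end{enumerate}
\end{definition}

A wall $H$ of colour $c$ lies in one $\{c,c'\}$-cluster $U$ for each $c'\neq c$. Call the corresponding $Z^{cc'}_U$ and $Z^{c'c}_U$ the \emph{operators of $H$}. They commute with each other. For a state $a=(H,y)$, let $P_a$ be the orthogonal projection onto their joint eigenspace with eigenvalues $\zeta_{cc'}^{y_{cc'}}$ and $\zeta_{c'c}^{y_{c'c}}$. Different states of $H$ give orthogonal projections. Put
$$A_H=\sum_{a\text{ a state of }H}P_aE_a.$$
This operator is self-adjoint and has norm at most $1$.

\begin{lemma}\label{lemma: commute}
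If $H$ and $H'$ cross, then $A_H$ and $A_{H'}$ commute.
\end{lemma}

\begin{proof}
Let $c,c'$ be their colours. The only ordered pairs used by both walls are $(c,c')$ and $(c',c)$, and the walls lie in the same $\{c,c'\}$-cluster $U$. So the operators of $H$ commute with those of $H'$.

Let $a,a'$ be states of $H,H'$. If $a$ blocks $H'$, then $a$ and $a'$ prescribe different eigenvalues of $Z^{c'c}_U$, so $P_aP_{a'}=0$. The same holds if $a'$ blocks $H$. In the remaining case $a,a'$ are coupled, and $E_a$ commutes with $E_{a'}$.
\end{proof}

We will use ultraproducts of Hilbert spaces along a nonprincipal ultrafilter. Bounded sequences of vectors and operators define vectors and operators in the ultraproduct. Inner products are limits, and algebraic relations persist.

\begin{lemma}\label{lemma: mixing}
There is $m_0$ with the following property. Let $e$ divide $p$. Let $Z_1,\dots,Z_{m_0}$ be unitary operators with $Z_k^e=1$, such that the commutator of any two of them is a primitive $e$-th root of unity. Then no nonzero vector is orthogonal to all their fixed spaces.
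\end{lemma}

\begin{proof}
Otherwise, for some $e>1$, an ultraproduct gives an infinite sequence of such operators and a unit vector $v$ with
$$\sum_{r=0}^{e-1}\langle Z_k^rv,v\rangle=0\qquad\text{for all }k.$$
By Ramsey's theorem we may assume $Z_kZ_l=\omega Z_lZ_k$ for all $k<l$, with $\omega$ fixed. We may also assume that $Z_k^rv\to\xi_r$ and $Z_k^{-r}v\to\eta_r$ weakly. For $k<l$,
$$\langle Z_l^rv,Z_k^rv\rangle=\omega^{-r^2}\langle Z_k^{-r}v,Z_l^{-r}v\rangle.$$
Letting $l\to\infty$ and then $k\to\infty$ gives $\|\xi_r\|^2=\omega^{-r^2}\|\eta_r\|^2$. Since $e$ is squarefree, $\omega^{-r^2}\neq1$ for $0<r<e$. So $\xi_r=0$ for these $r$, and the sum above tends to $1$, a contradiction.
\end{proof}

We now fix the amount of bending. It must be chosen before the depth.

In a system of infinite depth, take any $(b+1)m_0$ walls. Let $S$ be the sum of the $P_a$ over any set of their states. The operators of these walls commute up to powers of $\zeta$. Together with $\zeta$ they therefore generate a finite group, of order bounded independently of the walls and the system. The operator $pS$ is a sum of boundedly many elements of this group.

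Up to isomorphism there are finitely many such groups and such elements of their integral group rings. Each of these elements is integral over $\Z$. So there are $r\geq0$ and a monic polynomial $\chi\in\Z[x]$ with $\chi(0)\neq0$ such that
\begin{equation}\label{eq: polynomial}
(pS)^r\chi(pS)=0\qquad\text{for every such }S.
\end{equation}

Choose a prime $q$ not dividing $p\chi(0)$. Then choose a positive power $e^\tau=\alpha+\beta\sqrt2$ of the unit $3+2\sqrt2$ with
$$\alpha\equiv1,\qquad\beta\equiv0\pmod{pq}.$$
In any system, put $g_H=\exp(\tau A_H)$. Explicitly,
\begin{equation}\label{eq: bending}
g_H^{\pm1}=1+\sum_{a\text{ a state of }H}P_a\big(\alpha-1\pm\beta\sqrt2\,E_a\big).
\end{equation}

A map $\psi$ from the vertices of $X$ to $\mathcal H$ is a \emph{parallel section} if $\psi(x')=g_H\psi(x)$ whenever an edge from $x$ to $x'$ traverses $H$ positively. By Lemma \ref{lemma: commute} and the simple connectivity of $X$, there is exactly one parallel section with a given value at a given vertex.

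Two operations will be used repeatedly. First, translating a system and a parallel section by an element of $\Gamma_2$ gives another such pair, of the same depth. Second, suppose we have systems whose depths tend to or equal $\infty$, and parallel sections whose norms at one vertex are bounded. The norms are then bounded at each vertex, as $\|g_H^{\pm1}\|\leq e^\tau$. So the ultraproduct is a system of infinite depth with a parallel section.

\subsection{Bounded sections vanish}

Fix a line. Let $n$ be a good index, and let $c$ be the colour of $H_n$. Since $R\geq2(\ell+K)$, at most one wall of each colour is within $\ell+K$ of $x_n$.

A \emph{probe at $n$} is a state $(H_n,y)$ such that, for every $c'\notin\mathcal F\cup\{c\}$:
\begin{itemize}
\item $y_{cc'}=0$;
\item $y_{c'c}$ is the shade of the wall of colour $c'$ within $\ell+K$ of $x_n$, or $0$ if there is no such wall.
\end{itemize}
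Let $\Pi_n$ be the sum of the $P_a$ over all probes $a$ at $n$. We first show that probes detect every parallel section.

\begin{lemma}\label{lemma: detection}
For every line there is a finite set $I$ of good indices with the following property. In any system of infinite depth, a parallel section with $\Pi_n\psi(x_n)=0$ for all $n\in I$ is zero.
\end{lemma}

\begin{proof}
Take $I=\bigcup_iI_i$ from Lemma \ref{lemma: indices}, with $m_0$ from Lemma \ref{lemma: mixing}. Put $S=\sum_{n\in I}\Pi_n$.

We claim that $S$ is injective. For $c'\in\mathcal F$, let $U(c')$ be the cluster in Lemma \ref{lemma: indices}(3). Let $F_i$ project onto the sum of those joint eigenspaces of the commuting operators $Z^{cc'}_{U(c')}$, $c'\in\mathcal F$, on which none of them has the eigenvalue $\zeta_{cc'}^{s_i}$. For $n\in I_i$ we have
$$\Pi_n=Q_nF_i,$$
where $Q_n$ projects onto the joint eigenspace prescribed in the definition of a probe.

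The operators of $H_n$ involved in $Q_n$ belong to distinct primes. So $Q_n$ projects onto the fixed space of their product, once each factor is divided by its prescribed eigenvalue. By Lemma \ref{lemma: indices}(2), these products for $n\in I_i$ satisfy the hypothesis of Lemma \ref{lemma: mixing}.

Suppose $Sv=0$. As $S$ is a sum of projections, $Q_nF_iv=0$ for all $n\in I_i$. Hence $F_iv=0$ for every $i$. But $|\mathcal F|\leq b$ and there are $b+1$ shades, so each joint eigenspace of the $Z^{cc'}_{U(c')}$ is in the image of some $F_i$. Thus $v=0$, proving the claim.

Let $n_-$ and $n_+$ be the least and greatest elements of $I$. Put $\Lambda=\Z[1/(p\chi(0))]$. Let $\mathcal A$ be the $\Lambda$-algebra generated by $\zeta$, $\sqrt2$, the operators of the walls $H_j$ with $n_-\leq j\leq n_+$, and the $E_a$ for their states. These operators have finite order and commute up to roots of unity. So $\mathcal A$ is a finitely generated $\Lambda$-module, and its elements are integral over $\Lambda$.

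By \eqref{eq: polynomial} and injectivity, $\chi(pS)=0$. So $S$ is invertible in $\mathcal A$. By \eqref{eq: bending}, for $n\in I$ we have $\psi(x_n)=T_nv$, where $v=\psi(x_{n_-})$ and $T_n\in1+q\mathcal A$. The hypothesis gives
$$0=S^{-1}\sum_{n\in I}\Pi_nT_nv=(1+qY)v\qquad\text{for some }Y\in\mathcal A.$$
If $v\neq0$, then $-1/q$ is an eigenvalue of $Y$, and so is integral over $\Lambda$. This contradicts the choice of $q$.
\end{proof}

Next, each probe gives a quantity that is conserved at almost every step. For a state $a$, put $f_a(v)=\langle E_av,v\rangle$.

\begin{lemma}\label{lemma: forms}
Consider a system of infinite depth, a parallel section $\psi$, and a probe $a$ at $n$.
\begin{enumerate}
\item If $j\neq n$ and $H_j$ is not asymptotic, then $f_a(\psi(x_{j+1}))=f_a(\psi(x_j))$.
\item $|f_a(\psi(x_{n+1}))-f_a(\psi(x_n))|\geq\frac12\|P_a\psi(x_n)\|^2$.
\item $\sum f_{a'}(v)^2\leq\|v\|^4$ for every $v$, where $a'$ runs over all probes at all good indices.
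\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H_j$ is not asymptotic and crosses $H_n$. By \eqref{eq: near}, it is within $\ell+K$ of $x_n$. So is every asymptotic wall, and hence the colour of $H_j$ is not in $\mathcal F$. Thus $a$ blocks $H_j$. We conclude that $a$ is not coupled to any state of any non-asymptotic wall $H_j$.

In (1), $E_a$ therefore anticommutes with $A_{H_j}$. So $g_{H_j}^{\pm1}E_ag_{H_j}^{\pm1}=E_a$, which proves (1) because $g_{H_j}$ is self-adjoint.

For (2), write $A=A_{H_n}$. Then $E_aA+AE_a=2P_a$, and $P_a$ commutes with $A$. Hence
$$|f_a(e^{\pm\tau A}v)-f_a(v)|=2\int_0^\tau\|e^{\pm tA}P_av\|^2\,dt\geq(1-e^{-2\tau})\|P_av\|^2.$$

For (3), the operators $E_{a'}$ of distinct probes anticommute. So a finite real combination $\sum t_{a'}E_{a'}$ has norm $(\sum t_{a'}^2)^{1/2}$. Take $t_{a'}=f_{a'}(v)$.
\end{proof}

\begin{lemma}\label{lemma: decay}
In a system of infinite depth, let $\psi$ be a parallel section that is bounded on a line. Then $\liminf_{n\to+\infty}\|\psi(x_n)\|=0$.
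\end{lemma}

\begin{proof}
Suppose instead that $0<\varepsilon\leq\|\psi(x_n)\|\leq C$ for $n\geq0$. The space of lines modulo $\Gamma_2$ is compact. So the $\omega$-limit set of our line under the shift contains a recurrent point. Translating and taking an ultraproduct, we may assume that the line itself is recurrent, with the same bounds on $\psi$. This means that there are $j_k\to\infty$ and $\gamma_k\in\Gamma_2$ with
$$\gamma_kx_{n+j_k}=x_n\qquad\text{for }|n|\leq k.$$
From here on $\mathcal F$, $n_*$, the probes and $I$ refer to this line.

Let $a$ be a probe at $n<j$. By Lemma \ref{lemma: forms}(1) and (2),
$$\tfrac12\|P_a\psi(x_n)\|^2\leq|f_a(\psi(x_j))-f_a(\psi(x_{n_*}))|.$$
By part (3), the sum of $\|P_a\psi(x_n)\|^4$ over all these probes is at most $16C^4$, whatever $j$ is. A wall has at most $p$ states. So $\Pi_n\psi(x_n)\to0$ as $n\to\infty$ through good indices.

Now let $n\in I$ and let $k$ be large. Then $n+j_k$ is good, and $\gamma_k$ carries the probes at $n+j_k$ to the probes at $n$. Translate the system and the section by $\gamma_k$, and take an ultraproduct. We get a parallel section $\psi'$ in a system of infinite depth, with $\Pi_n\psi'(x_n)=0$ and $\|\psi'(x_n)\|\geq\varepsilon$ for $n\in I$. This contradicts Lemma \ref{lemma: detection}.
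\end{proof}

\begin{prop}\label{prop: depth}
There is a finite $L$ such that, in any system of depth $L$, every parallel section that is bounded on some line is zero.
\end{prop}

\begin{proof}
We first treat infinite depth. Let $\psi$ be bounded on a line.

We may assume that no $H_j$ is asymptotic. Otherwise, let $H_j$ be the last asymptotic one. Every $H_n$ with $n>j$ crosses $H_j$. Indeed, if it did not, it would separate $N(H_j)$ from all $x_i$ with $i>n$, and would be asymptotic too. So the ray from $x_{j+1}$ runs along a strip of squares dual to $H_j$. Move the ray to the other side of this strip. The result is a line at bounded distance from the old one, which traverses the same walls except $H_j$. It has the same asymptotic walls, and $\psi$ is still bounded on it. After at most $b$ such moves we are done.

Let $a$ be a probe at $n$. By Lemma \ref{lemma: forms}(1), $f_a(\psi(x_j))$ is constant for $j\leq n$ and constant for $j>n$. Both constants are zero, by Lemma \ref{lemma: decay} applied to the line and to its reverse. Lemma \ref{lemma: forms}(2) gives $P_a\psi(x_n)=0$. Then $\psi=0$ by Lemma \ref{lemma: detection}.

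Now suppose that there is a counterexample for every finite $L$. Rescale and shift so that $\|\psi(x_n)\|\leq1$ for all $n$ and $\|\psi(x_0)\|\geq1/2$. After translating by $\Gamma_2$ and passing to a subsequence, the lines converge. The ultraproduct is then a counterexample of infinite depth, which we have excluded.
\end{proof}

\subsection{An integral representation}

\begin{proof}[Proof of Claim \ref{claim}]
Take $L$ from Proposition \ref{prop: depth}. Apply Lemma \ref{lemma: separation} with $G=\Gamma_2$ and $r=L$ to walls with equality, to walls with crossing, and to clusters with equality. The last case is allowed by Lemma \ref{lemma: clusters}. Let $\Gamma_3$ be the intersection of the three subgroups obtained.

Distinct clusters at distance at most $L$ lie in distinct $\Gamma_3$-orbits. The same is true of distinct states whose walls are at distance at most $L$. If two such states are not coupled, then no members of their orbits are coupled, since blocking depends only on colours, shades and residues.

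We build a finite dimensional system that is constant on $\Gamma_3$-orbits. List the orbits of states as $o_1,\dots,o_r$. For $a\in o_i$, let $E_a$ act on $(\C^2)^{\otimes r}$ as follows:
\begin{itemize}
\item by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in factor $i$;
\item by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in each factor $j<i$ such that no member of $o_j$ is coupled to a member of $o_i$;
\item by the identity in the other factors.
\end{itemize}
For each ordered pair $(c,c')$, list the orbits of $\{c,c'\}$-clusters, and take one tensor factor $\C^{p_{cc'}}$ for each. For $U$ in the $i$-th orbit, let $Z^{cc'}_U$ act by the cyclic shift in factor $i$, by $\mathrm{diag}(1,\zeta_{cc'},\zeta_{cc'}^2,\dots)$ in the factors $j<i$, and by the identity in the others. The tensor product of all these spaces is some $\C^D$, and it carries a system of depth $L$.

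Let $\mathcal O=\Z[\zeta,\sqrt2]$. The matrices $pP_a$ and $E_a$ have entries in $\mathcal O$, and $p$ divides $\alpha-1$ and $\beta$. So \eqref{eq: bending} shows that $g_H\in\GL(D,\mathcal O)$. The group $\Gamma_3$ acts on parallel sections by $(\gamma\psi)(x)=\psi(\gamma^{-1}x)$. Evaluating at a base vertex $o$ gives a representation $\rho_0:\Gamma_3\to\GL(D,\mathcal O)$ with
$$\psi(\gamma o)=\rho_0(\gamma)^{-1}\psi(o).$$
If $(\gamma_n)$ is a quasi-geodesic in $\Gamma_3$, then $(\gamma_no)$ is at finite Hausdorff distance from a line. So $\rho_0$ has property $(*)$ on $\C^D$, by Proposition \ref{prop: depth}.

The same holds for every Galois conjugate. Let $\sigma:\mathcal O\to\C$ be an embedding, with $\sigma(\zeta)=\zeta^k$ and $\sigma(\sqrt2)=\epsilon\sqrt2$. Choose $k'$ with $kk'\equiv1\pmod p$. The matrices $\sigma(Z^{cc'}_U)^{k'}$ are monomial with roots of unity as nonzero entries, hence unitary. Together with the $\epsilon E_a$ they form a system of depth $L$. Its projections are $\sigma(P_a)$, so its bending operators are $\sigma(g_H)$. Hence $\sigma\rho_0$ has property $(*)$.

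Changing the sign of all the $E_a$ gives yet another system of depth $L$. It replaces each bending operator by its inverse, which is also its inverse adjoint. So the dual of $\sigma\rho_0$ has property $(*)$ too.

Regard $\mathcal O^D$ as a free abelian group. This gives an integral representation $\rho_1$ of $\Gamma_3$ whose complexification is $\bigoplus_\sigma\sigma\rho_0$. Thus $\rho_1$ and its dual have property $(*)$.

Finally, property $(*)$ survives induction to $\Gamma$. The induced representation $\rho_2$ acts by right translation on the functions $u$ on $\Gamma$ with $u(\lambda\gamma)=\rho_1(\lambda)u(\gamma)$ for $\lambda\in\Gamma_3$. Suppose that $\rho_2(\gamma_n)^{-1}u$ is bounded along a quasi-geodesic. Given $\gamma\in\Gamma$, write $\gamma\gamma_n=\lambda_nt_n$ with $\lambda_n\in\Gamma_3$ and $t_n$ in a finite set. Then $(\lambda_n)$ is a quasi-geodesic, and
$$\rho_1(\lambda_n)^{-1}u(\gamma)=u(t_n\gamma_n^{-1})$$
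is bounded. So $u(\gamma)=0$. Induction commutes with taking duals, so we can take $\rho=\rho_2\oplus\rho_2^*$. It preserves the standard symplectic form.
\end{proof}

\begin{remark}
Take $\gamma_n=\gamma^n$ in $(*)$. It follows that $\rho(\gamma)$ has no eigenvalue of modulus one when $\gamma$ has infinite order. So every torsion free cubulated hyperbolic group has a totally Anosov action on a torus, in the sense of \cite{zhang}.
\end{remark}

\section{Fibrewise Anosov flows over quasi-geodesic flows}\label{section: flows}

\subsection{Proof of Theorem \ref{theorem: main}}

For any representation $\rho$ as in Construction \ref{construction}, consider the flat vector bundle $V=\pi_1B\backslash(\widetilde B\times\R^d)$ with a continuous Euclidean norm. Let $\Psi^t$ be parallel transport along $\varphi^t$. The derivative of $\Phi^t$ along the fibres is the pullback of $\Psi^t$ to $N$. So $\Phi^t$ is fibrewise Anosov exactly when $\Psi^t$ has a uniformly hyperbolic splitting. By compactness, the lifted norm satisfies
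\begin{equation}\label{eq: norm}
C^{-1}\|\rho(\kappa(x))^{-1}v\|\leq\|v\|_x\leq C\|\rho(\kappa(x))^{-1}v\|\qquad(x\in\widetilde B,\ v\in\R^d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Clearly (b) implies (c).

Assume (c). Then $\Psi^t:V_x\to V_{\varphi^t(x)}$ or its inverse has norm at least $C_1^{-1}e^{\lambda t}$, with uniform constants $C_1,\lambda>0$. By \eqref{eq: norm}, both norms are at most
$$C_2\exp\big(C_2\,d_\Gamma(\kappa(x),\kappa(\tilde\varphi^t(x)))\big).$$
Taking logarithms gives (a).

Assume (a), and let $\rho$ be given by Claim \ref{claim}. Then $V=W\oplus W^*$ for a flat bundle $W$ of rank $m$. Use the orthogonal sum of a norm on $W$ and its dual norm. With this choice, the singular values of $\Psi^t$ come in reciprocal pairs.

Each sequence $\kappa(\tilde\varphi^n(x))$ is a quasi-geodesic. So by $(*)$ and \eqref{eq: norm}, no nonzero vector has a bounded orbit under $\Psi^t$. The unit sphere bundle is compact, so there is $T>0$ with
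$$\max_{|t|\leq T}\|\Psi^tv\|\geq2\|v\|\qquad\text{for all }v\in V.$$
For $v\neq0$, the maximum of $\|\Psi^sv\|$ on an interval $[0,t]$ is thus attained within $T$ of an endpoint. Iterating the inequality, we get a constant $C_3$ with
\begin{equation}\label{eq: convexity}
\|\Psi^sv\|\leq C_3\,2^{-\min\{s,t-s\}/T}\max\{\|v\|,\|\Psi^tv\|\}\qquad(0\leq s\leq t).
\end{equation}

Let $V^s_x$ and $V^u_x$ consist of the vectors of $V_x$ with bounded forward and bounded backward orbit, respectively. These subspaces are invariant, and $V^s_x\cap V^u_x=0$. For $v\in V^s_x$, taking $t=2s$ in \eqref{eq: convexity} shows that $\Psi^sv\to0$. Letting $t\to\infty$ then gives
$$\|\Psi^sv\|\leq C_3\,2^{-s/T}\|v\|.$$
In particular, $V^s$ is a closed subset of $V$.

For each $t$, there is an $m$-dimensional subspace of $V_x$ on which $\|\Psi^tv\|\leq\|v\|$, because the singular values are paired. By \eqref{eq: convexity}, any limit of these subspaces as $t\to\infty$ lies in $V^s_x$. So $\dim V^s_x\geq m$.

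The same arguments apply to $V^u$ in backward time. Hence $V=V^s\oplus V^u$, and both summands have dimension $m$. They are closed and of constant dimension, so they are continuous subbundles. This proves (b).
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{coro: FMP}]
The group $\Gamma=\pi_1M$ is cubulated \cite{BW,KM}, and hypothesis (3) is condition (a). So the first statement follows from Theorem \ref{theorem: main}.

By \cite[Theorem 1.2 and Section 2]{FMP}, a Fenley--Mann--Potrie Anosov flow has unstable dimension $1$ and stable dimension $2$. It is orbit equivalent to a flow on a flat circle bundle whose orbits project to unit speed geodesics of $M$. By compactness, orbit segments of duration one in this model correspond to segments of bounded duration in the Anosov flow. So (a) holds. Using $\rho^{\oplus n}$ gives a fibrewise Anosov flow with the stated dimensions.

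That it is not algebraic follows from the argument of \cite[Section 4.2]{zhang}, which does not use arithmeticity. The group $\pi_1N$ surjects onto $\Gamma$, so it is not virtually solvable. This excludes suspensions of Anosov diffeomorphisms of nilmanifolds. The other flows in Tomter's classification live in odd dimensions, whereas $\dim N=4+2mn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro: geodesic}]
The geodesic flow satisfies (a) for the homomorphism $\pi_1(T^1M)\to\pi_1M$. The three listed families have cubulated fundamental groups by \cite{BW,KM}, \cite{BHW} and \cite{giralt}, respectively.
\end{proof}

\begin{remark}\label{remark: quaternionic}
Hyperbolicity of $\Gamma$ alone is not enough. Let $M$ be a closed quaternionic hyperbolic manifold whose group $\Gamma$ is a lattice in $\Sp(n,1)$, with $n\geq2$. Its geodesic flow satisfies (a).

By superrigidity \cite{corlette,FH}, any real representation of $\Gamma$ is, on a finite index subgroup, the product of a continuous representation of $\Sp(n,1)$ and a commuting bounded representation. The complexified Lie algebra has type $C_{n+1}$, and a split torus is generated by $e_1+e_2$. Every irreducible representation has $0$ or $e_3$ as a weight, so the split torus fixes a nonzero vector. Hence every element of that subgroup has an eigenvalue of modulus one, and (c) fails.
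\end{remark}

We close with two things that are not achieved here. First, the depth $L$ comes from a compactness argument, so we have no bound on $m$. When Zhang's hypothesis (1) holds, the fibre $\T^8$ of \cite{zhang} is much smaller than ours. We do not know whether one value of $m$ serves all closed hyperbolic 3-manifolds up to finite covers.

Second, we do not settle the question in \cite{zhang} of whether every even dimension carries a non-algebraic Anosov flow. If a representation of a closed hyperbolic 3-manifold group is hyperbolic along all geodesics, it is $m$-Anosov in dimension $2m$. By a theorem of Tsouvalas \cite{tsouvalas}, $m$ must then be even. So over the Fenley--Mann--Potrie flows, such representations only give dimensions divisible by four.

\end{document}
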